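# An elementary proof of the finiteness criterion for the Gorenstein homological dimension of a group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Yang characterized the groups of finite Gorenstein homological dimension over a commutative ring whose injective modules have bounded flat dimension. Their proof, and the later one of Kaperonis and Stergiopoulou, rest on the Šaroch–Šťovíček theory of Gorenstein flat modules. We give a short proof of the full theorem that starts from the definitions and uses only textbook homological algebra. In particular, we never use that Gorenstein flat modules are closed under extensions.

## 1. The theorem and what is new

Let $\Lambda$ be a ring. An exact complex $T$ of flat left $\Lambda$-modules is *totally acyclic* if $I\otimes_\Lambda T$ is exact for every injective right module $I$. The cycle modules of such complexes are called *Gorenstein flat*.

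We write $\operatorname{Gfd}_\Lambda M$ for the least length of a resolution of $M$ by Gorenstein flat modules, and $\operatorname{G.wgldim}\Lambda$ for its supremum over all left modules $M$. Flat dimension is denoted by $\operatorname{fd}$, and $\operatorname{sfli}\Lambda$ is the supremum of the flat dimensions of the injective left modules. For a group $G$ and a commutative ring $R\neq0$, put $\operatorname{Ghd}_RG=\operatorname{Gfd}_{RG}R$, where $G$ acts trivially on $R$.

**Theorem** (Ren–Yang [RY, Theorem 3.12 and Corollary 3.11]). *Let $G$ be a group and $R$ a commutative ring with $\operatorname{sfli}R<\infty$. The following are equivalent.*

1. *$\operatorname{Ghd}_RG<\infty$.*
2. *There is an $R$-pure monomorphism of $RG$-modules $R\to A$, where $A$ is $R$-flat and $\operatorname{fd}_{RG}A<\infty$.*
3. *Every $RG$-module has finite Gorenstein flat dimension.*
4. *$\operatorname{sfli}RG<\infty$.*

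*When these conditions hold, every $A$ as in (2) satisfies $\operatorname{fd}_{RG}A=\operatorname{Ghd}_RG$, and*
$$\operatorname{sfli}R\le \operatorname{sfli}RG=\operatorname{G.wgldim}RG\le \operatorname{Ghd}_RG+\operatorname{sfli}R .$$
*Moreover, $\operatorname{Gfd}_{RG}M\le \operatorname{Ghd}_RG+\operatorname{Gfd}_RM$ for every $RG$-module $M$.*

### Previous proofs

The theorem is the flat analogue of a result of Bahlekeh, Dembegioti and Talelli [BDT]. Kaperonis and Stergiopoulou [KS, Theorem 3.14] gave another proof and added further equivalent conditions, which we do not treat.

In both [RY] and [KS], the passage from (1) to the other conditions uses an approximation theorem: a module of Gorenstein flat dimension $n$ embeds, with Gorenstein flat cokernel, in a module of flat dimension $n$. Group rings need not be coherent, so this step relies on the deep work of Šaroch and Šťovíček [SS].

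- Ren and Yang use closure of Gorenstein flat modules under extensions [SS, Corollary 4.12], together with Holm's approximations [Ho].
- Kaperonis and Stergiopoulou use the same corollary, the complete cotorsion pair of projectively coresolved Gorenstein flat modules [SS, Theorems 4.9 and 4.11], and results of Bennis [Be].

Both papers also quote the relation between $\operatorname{sfli}$ and $\operatorname{G.wgldim}$, due to Emmanouil [Em] and to Christensen, Estrada and Thompson [CET].

The equivalence of (1)–(3) and the formula for $\operatorname{fd}_{RG}A$ are also credited to Emmanouil and Talelli [ET]; see [EGR, §2]. We have not had access to the text of [ET], so our comparison of proofs is with [RY] and [KS].

### What is new

Our contribution is a proof that uses none of these results. Instead of a *module* on which high Tor vanishes, we ask only for a *map* on which it vanishes:

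> $(\mathrm P_n)$ There is an $R$-pure monomorphism of $RG$-modules $\iota\colon R\to E$ such that $\operatorname{Tor}^{RG}_i(N,\iota)=0$ for all modules $N$ and all $i>n$.

Nothing else is required of $E$. This weak condition already bounds $\operatorname{sfli}RG$ (Lemma 5). If $\operatorname{Ghd}_RG\le n$, it holds for an explicit coinduced module $E$, by two applications of one truncation argument (Proposition 3). The module $A$ is constructed only afterwards, when $\operatorname{sfli}RG$ is known to be finite and a mapping cone suffices. The proof also shows that $\operatorname{Ghd}_RG$ is the least $n$ for which $(\mathrm P_n)$ holds.

Several ingredients have antecedents, although we prove them all.

- Maps that vanish on Tor are the phantom morphisms of Herzog [He] and, in higher degrees, of Mao [Ma].
- Lemma 1 reflects the fact that definable classes are closed under double character duals [Pr]. Definability is also central in [SS].
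- Proposition 3 could be deduced from the approximation theorem. The point here is its direct proof.
- The construction in Lemma 4(a) is in the style of Auslander and Buchweitz [AB], and the statement of Lemma 4(b) is known from [Em, Be, SS].
- The splitting of $I\to I\otimes_RE$ in Lemma 5 is a standard device when $E$ has finite projective or flat dimension; see [CK] and [ZD, Lemma 3.1].

## 2. Preliminaries

In Sections 2–4, $\Lambda$ is an arbitrary ring, and modules are left modules unless stated otherwise. Syzygies are taken in projective resolutions. Put $X^+=\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$, and let $\eta_X\colon X\to X^{++}$ be the evaluation map. Besides the basic formalism of derived categories, we use the following textbook facts [EJ, We].

- The functor $(-)^+$ is exact and faithful, and it takes flat modules to injective modules. The map $\eta_X$ is a pure monomorphism. There are natural isomorphisms $\operatorname{Tor}_i(N,M)^+\cong\operatorname{Ext}^i(N,M^+)$.
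- Every module is a direct limit of finitely presented modules. For right modules $C$ and $I$, the natural map $C\otimes_\Lambda I^+\to\operatorname{Hom}_\Lambda(C,I)^+$ is bijective if $C$ is finitely presented.

We also need two simple observations.

**(A)** *If $\operatorname{fd}X<\infty$ and $\operatorname{Tor}_{>m}(I,X)=0$ for all injective right modules $I$, then $\operatorname{fd}X\le m$.*

Indeed, suppose that $t=\operatorname{fd}X>m$. The functor $\operatorname{Tor}_t(-,X)$ is left exact and vanishes on injectives. It is therefore zero, a contradiction.

Call a right module $N$ *null* if $N\otimes_\Lambda T$ is exact for every totally acyclic complex $T$ of flat modules. Injective modules and flat modules are null. If two terms of a short exact sequence are null, then so is the third, because the terms of $T$ are flat. In particular, modules of finite flat dimension are null.

**(B)** *If $N$ is null and $\operatorname{Gfd}M\le n$, then $\operatorname{Tor}_{>n}(N,M)=0$.*

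For $n=0$ this holds because $M$ is resolved by the left half of a totally acyclic complex. The general case follows by dimension shifting along a Gorenstein flat resolution.

## 3. Maps that vanish on Tor

**Lemma 1.** *If $I$ is an injective right module, then $I^{++}$ is null.*

*Proof.* Let $C$ be a finitely presented right module, and embed it in an injective module $J$. Since $I$ is injective, the composite
$$C\otimes_\Lambda I^+\;\cong\;\operatorname{Hom}(C,I)^+\longrightarrow\operatorname{Hom}(J,I)^+$$
is a monomorphism. By naturality it factors through $C\otimes_\Lambda I^+\to J\otimes_\Lambda I^+$, so this map is a monomorphism too. Its dual $\operatorname{Hom}(J,I^{++})\to\operatorname{Hom}(C,I^{++})$ is therefore onto. Thus every map from a finitely presented module to $I^{++}$ factors through an injective module.

Write $I^{++}=\varinjlim C_\alpha$ with each $C_\alpha$ finitely presented, and let $T$ be totally acyclic. The functor $H_i(-\otimes_\Lambda T)$ vanishes on injectives, so it sends each map $C_\alpha\to I^{++}$ to zero. It commutes with direct limits, so it vanishes on $I^{++}$. ∎

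Let $\mathbf D$ be the derived category of right $\Lambda$-modules.

**Lemma 2.** *Let $\operatorname{Gfd}M\le n$, and let $X=(X^0\to\dots\to X^n)$ be a complex of null modules. Every morphism $X\to M^+$ in $\mathbf D$ factors through a complex of injective modules concentrated in degrees $0,\dots,n$.*

*Proof.* Choose an injective resolution $X\to J=(J^0\to J^1\to\cdots)$. Its mapping cone
$$0\to X^0\to X^1\oplus J^0\to\cdots\to J^n\to J^{n+1}\to J^{n+2}\to\cdots$$
is an exact complex of null modules. By induction from the left, all its cycle modules are null. In particular, $Z=\ker(J^{n+1}\to J^{n+2})$ is null.

The subcomplex $J^{>n}=(J^{n+1}\to J^{n+2}\to\cdots)$ is quasi-isomorphic to $Z$ placed in degree $n+1$. By (B),
$$\operatorname{Hom}_{\mathbf D}(J^{>n},M^+)\cong\operatorname{Ext}^{n+1}(Z,M^+)\cong\operatorname{Tor}_{n+1}(Z,M)^+=0 .$$
Hence every morphism from $X\simeq J$ to $M^+$ factors through $J/J^{>n}$. ∎

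**Proposition 3.** *Let $\operatorname{Gfd}M\le n$, let $W$ be null, and let $g\colon W\to M^+$ be a homomorphism. Then $f=g^+\circ\eta_M\colon M\to W^+$ satisfies $\operatorname{Tor}_i(N,f)=0$ for all right modules $N$ and all $i>n$.*

*Proof.* By Lemma 2, $g$ factors in $\mathbf D$ through a complex $B$ of injectives in degrees $0,\dots,n$. The exact functor $(-)^{++}$ acts on $\mathbf D$, so $f^+=(\eta_M)^+\circ g^{++}$ factors as
$$W^{++}\longrightarrow B^{++}\longrightarrow M^+ .$$
The terms of $B^{++}$ are null by Lemma 1. By Lemma 2 again, the second arrow factors through a complex $B'$ of injectives in degrees $0,\dots,n$. Hence so does $f^+$.

For $i>n$, the map $\operatorname{Ext}^i(N,f^+)$ thus factors through
$$\operatorname{Hom}_{\mathbf D}(N,B'[i])=H^i\operatorname{Hom}(N,B')=0 .$$
This map is the character dual of $\operatorname{Tor}_i(N,f)$, so $\operatorname{Tor}_i(N,f)=0$. ∎

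## 4. When injective modules have bounded flat dimension

**Lemma 4.** *Suppose that all injective left and right $\Lambda$-modules have flat dimension at most $s<\infty$, and let $M$ be a module.*

*(a) For each $r\ge1$ there is an exact sequence $0\to M\to A\to L\to0$ in which $\operatorname{fd}A<\infty$ and $L$ is an $r$-th syzygy.*

*(b) For $m\geq 0$, we have $\operatorname{Gfd}M\le m$ if and only if $\operatorname{Tor}_{>m}(I,M)=0$ for all injective right modules $I$.*

*Proof.* (a) Choose exact sequences
$$0\to M\to I^0\to\dots\to I^r\to C\to0,\qquad 0\to K\to P^0\to\dots\to P^r\to C\to0,$$
with each $I^j$ injective and each $P^j$ projective. Regard both as left resolutions of $C$, and lift $\mathrm{id}_C$ to a map from the second to the first. Its mapping cone is an exact sequence
$$0\to K\to M\oplus P^0\to I^0\oplus P^1\to\dots\to I^{r-1}\oplus P^r\to I^r\to0 .$$
Put $A=\operatorname{coker}(K\to M\oplus P^0)$. All terms to the right of $M\oplus P^0$ have finite flat dimension, so $A$ does too. Since $K\to P^0$ is a monomorphism, there is an exact sequence $0\to M\to A\to P^0/K\to0$. The module $L=P^0/K$ is an $r$-th syzygy of $C$.

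(b) "Only if" follows from (B). For the converse, replace $M$ by an $m$-th syzygy, so that $m=0$. Apply (a) with $r=s+1$. For every injective right module $I$ we have $\operatorname{Tor}_{>0}(I,L)=0$, since $\operatorname{fd}I\le s$. Hence $\operatorname{Tor}_{>0}(I,A)=0$, and $A$ is flat by (A).

The sequence $0\to M\to A\to L\to 0$ stays exact under $I\otimes_\Lambda-$, and $L$ satisfies the same hypothesis as $M$. Iterating gives an exact sequence $0\to M\to A^0\to A^1\to\cdots$, with each $A^j$ flat, that stays exact under every $I\otimes_\Lambda-$. By hypothesis, a projective resolution of $M$ also stays exact under these functors. Splicing the two gives a totally acyclic complex, so $M$ is Gorenstein flat. ∎

## 5. Group rings

Now let $\Lambda=RG$ and $d=\operatorname{sfli}R<\infty$. We identify left and right $\Lambda$-modules by inversion in $G$. An unadorned $\otimes$ means $\otimes_R$ with the diagonal action, and $H_i(G,-)=\operatorname{Tor}_i^\Lambda(-,R)$. Since $\Lambda$ is $R$-free, restriction to $R$ preserves projective, flat and injective modules.

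We recall the standard comparison map
$$\theta\colon\operatorname{Tor}^\Lambda_i(X,Y)\longrightarrow H_i(G,X\otimes Y).$$
It is natural in $Y$, and it is bijective when $\operatorname{Tor}^R_{>0}(X,Y)=0$. To construct it, take projective resolutions $P\to X$ and $F\to R$ over $\Lambda$, and consider
$$P\otimes_\Lambda Y\longleftarrow P\otimes_\Lambda(Y\otimes F)=(P\otimes Y)\otimes_\Lambda F\longrightarrow(X\otimes Y)\otimes_\Lambda F .$$
Both middle terms are the coinvariants of $P\otimes Y\otimes F$. The left arrow is a quasi-isomorphism because $F\to R$ is a homotopy equivalence over $R$. The right arrow is a quasi-isomorphism when $P\otimes Y\to X\otimes Y$ is, that is, when $\operatorname{Tor}^R_{>0}(X,Y)=0$.

**Lemma 5.** *Assume $(\mathrm P_n)$. Let $I$ be an injective $\Lambda$-module, and let $M$ be a $\Lambda$-module with $\operatorname{Tor}^R_{>e}(I,M)=0$ for some $e\ge0$. Then $\operatorname{Tor}^\Lambda_{>n+e}(I,M)=0$. In particular, $\operatorname{sfli}\Lambda\le n+d$.*

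*Proof.* Replacing $M$ by an $e$-th syzygy over $\Lambda$, we may assume that $e=0$. By purity, $I\otimes\iota\colon I\to I\otimes E$ is a monomorphism of $\Lambda$-modules. It splits because $I$ is injective. Put $N=I\otimes M$. Tensoring the splitting with $M$ shows that $N\to N\otimes E$ is also a split monomorphism. Consider the commutative square
$$\begin{array}{ccc}
\operatorname{Tor}^\Lambda_i(N,R)&\longrightarrow&\operatorname{Tor}^\Lambda_i(N,E)\\
{\scriptstyle\theta}\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\theta}\\
H_i(G,N)&\longrightarrow&H_i(G,N\otimes E).
\end{array}$$
The bottom map is a monomorphism, and the top map is zero for $i>n$. Hence $\operatorname{Tor}^\Lambda_i(I,M)\cong H_i(G,N)=0$ for $i>n$.

Finally, $I$ is $R$-injective, so we may take $e=d$ for every $M$. This gives $\operatorname{fd}_\Lambda I\le n+d$. ∎

### Proof of the Theorem

**(1) ⇒ (4).** Let $n=\operatorname{Ghd}_RG$. The $R$-module $R^+$ is injective, so the induced module $W=R^+\otimes_R\Lambda$ has flat dimension at most $d$ and is null. The augmentation $g\colon W\to R^+$ is $\Lambda$-linear and is a split epimorphism over $R$. Therefore
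$$\iota=g^+\circ\eta_R\colon R\longrightarrow R^{++}\longrightarrow W^+$$
is an $R$-pure monomorphism of $\Lambda$-modules. By Proposition 3 it satisfies $(\mathrm P_n)$. Lemma 5 now gives
$$\operatorname{sfli}\Lambda\le\operatorname{Ghd}_RG+d .$$

**(4) ⇒ (3).** By Lemma 4(b), all modules have Gorenstein flat dimension at most $m$ if and only if all injective modules have flat dimension at most $m$. Thus $\operatorname{G.wgldim}\Lambda=\operatorname{sfli}\Lambda<\infty$.

**(3) ⇒ (1).** Apply (3) to the trivial module $R$.

**(2) ⇒ (4).** The map $R\to A$ satisfies $(\mathrm P_m)$ with $m=\operatorname{fd}_\Lambda A$. Apply Lemma 5.

**(4) ⇒ (2).** Apply Lemma 4(a) with $M=R$ and $r=d+1$ to obtain $0\to R\to A\to L\to0$ with $\operatorname{fd}_\Lambda A<\infty$. Over $R$, the module $L$ has finite flat dimension because $R$ and $A$ do. It is also an $r$-th syzygy over $R$, so $\operatorname{Tor}^R_{>0}(J,L)=0$ for every injective $R$-module $J$. By (A), $L$ is $R$-flat. Hence $A$ is $R$-flat and $R\to A$ is $R$-pure.

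**The remaining assertions.** Assume (1)–(4), and let $A$ be any module as in (2). Put $n=\operatorname{Ghd}_RG$ and $m=\operatorname{fd}_\Lambda A$. We have seen that both $(\mathrm P_n)$ and $(\mathrm P_m)$ hold. Let $I$ range over the injective $\Lambda$-modules.

Since $A$ and $R$ are $R$-flat, Lemma 5 with $e=0$ gives
$$\operatorname{Tor}^\Lambda_{>n}(I,A)=0\qquad\text{and}\qquad\operatorname{Tor}^\Lambda_{>m}(I,R)=0 .$$
The first equality gives $m\le n$ by (A), and the second gives $n\le m$ by Lemma 4(b). So $\operatorname{fd}_\Lambda A=\operatorname{Ghd}_RG$.

If $M$ is a $\Lambda$-module with $e=\operatorname{Gfd}_RM<\infty$, then $\operatorname{Tor}^R_{>e}(I,M)=0$ by (B) applied over $R$. Lemmas 5 and 4(b) give $\operatorname{Gfd}_\Lambda M\le n+e$.

Finally, an injective $R$-module $J$ is a direct summand, over $R$, of the injective $\Lambda$-module $\operatorname{Hom}_R(\Lambda,J)$. Flat resolutions over $\Lambda$ restrict to flat resolutions over $R$, so $\operatorname{fd}_RJ\le\operatorname{sfli}\Lambda$. Hence $\operatorname{sfli}R\le\operatorname{sfli}\Lambda$. ∎

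**Remark.** The same lemmas reprove the left–right symmetry of $\operatorname{G.wgldim}$ for an arbitrary ring [CET]. Suppose that all left modules have Gorenstein flat dimension at most $n$. By (B), injective right modules have flat dimension at most $n$. If $M$ is an injective left module, apply Proposition 3 to a surjection $W\to M^+$ with $W$ free. The resulting map $M\to W^+$ is a split monomorphism that vanishes on $\operatorname{Tor}_{>n}$, so $\operatorname{fd}M\le n$. Lemma 4(b), applied to the opposite ring, then shows that all right modules have Gorenstein flat dimension at most $n$.

## References

Statement numbers in [RY] and [KS] refer to the arXiv versions.

[AB] M. Auslander and R.-O. Buchweitz, *The homological theory of maximal Cohen–Macaulay approximations*, Mém. Soc. Math. France 38 (1989), 5–37.

[BDT] A. Bahlekeh, F. Dembegioti and O. Talelli, *Gorenstein dimension and proper actions*, Bull. London Math. Soc. 41 (2009), 859–871.

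[Be] D. Bennis, *Rings over which the class of Gorenstein flat modules is closed under extensions*, Comm. Algebra 37 (2009), 855–868.

[CET] L. W. Christensen, S. Estrada and P. Thompson, *Gorenstein weak global dimension is symmetric*, Math. Nachr. 294 (2021); arXiv:2103.09703.

[CK] J. Cornick and P. H. Kropholler, *On complete resolutions*, Topology Appl. 78 (1997), 235–250.

[Em] I. Emmanouil, *On the finiteness of Gorenstein homological dimensions*, J. Algebra 372 (2012), 376–396.

[EGR] I. Emmanouil, K. Golfis and W. Ren, *Gorenstein dimensions and Hirsch length of groups*, arXiv:2608.22386.

[ET] I. Emmanouil and O. Talelli, *Characteristic modules and Gorenstein (co-)homological dimension of groups*, J. Pure Appl. Algebra 229 (2025).

[EJ] E. E. Enochs and O. M. G. Jenda, *Relative Homological Algebra*, de Gruyter, 2000.

[He] I. Herzog, *The phantom cover of a module*, Adv. Math. 215 (2007), 220–249.

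[Ho] H. Holm, *Gorenstein homological dimensions*, J. Pure Appl. Algebra 189 (2004), 167–193.

[KS] I. Kaperonis and D.-D. Stergiopoulou, *Finiteness criteria for Gorenstein homological dimension and some invariants of groups*, arXiv:2311.02768.

[Ma] L. Mao, *Higher phantom and Ext-phantom morphisms*, J. Algebra Appl. 17 (2018).

[Pr] M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009.

[RY] W. Ren and G. Yang, *Gorenstein homological dimension and some invariants of groups*, arXiv:2211.02221.

[SS] J. Šaroch and J. Šťovíček, *Singular compactness and definability for Σ-cotorsion and Gorenstein modules*, Selecta Math. (N.S.) 26 (2020), Paper No. 23.

[We] C. A. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.

[ZD] X. Zhang and G. Dai, *The silp–spli equality for group rings*, arXiv:2610.34406.
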